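\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\V}{\mathbb V}
\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathcal O}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Variations of Hodge structure with prescribed denominators]{Fuchsian groups and
variations of Hodge structure with prescribed denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14D07, 20H10, 32G15}

\keywords{Variation of Hodge structure, integrality, Fuchsian group, Teichm\"uller space}


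\begin{abstract}
Let $S$ be a nonempty finite set of primes, and let $N$ be their product. We prove that, for
every $g\geq 2$, the Fuchsian groups whose traces generate the ring $\Z[1/N]$ are dense in
the Teichm\"uller space of genus $g$. We also construct, on smooth projective varieties of
every dimension, polarized rational variations of Hodge structure which fail to be integral
exactly at the primes in $S$. Their period maps are generically immersive and their adjoint
monodromy groups are simple. On curves the rank can be taken to be two. This answers a
question of Baldi and Lam.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a connected smooth complex projective variety, and let $\V$ be a local system of
$\Q$--vector spaces on $X$. Denote by $\Sigma(\V)$ the finite set of primes $p$ such that the
monodromy of $\V\otimes\Q_p$ preserves no $\Z_p$--lattice. Given a finite set of primes $S$
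with product $N$, the local system is called $S$--integral if it comes from a local system
of free $\Z[1/N]$--modules. This happens if and only if $\Sigma(\V)\subset S$.

In non-abelian Hodge theory, the local systems underlying polarized complex variations of Hodge
structure correspond to the Higgs bundles that are fixed when the Higgs field is rescaled
\cite{Hi,Si}. Rigid local systems are among them. Simpson conjectured that rigid local systems
are integral, and Esnault and Groechenig proved this for the cohomologically rigid ones
\cite{EG}. Without rigidity, a rational variation of Hodge structure need not be integral.
Baldi and Lam recently constructed and studied such variations. They asked whether, for a
given finite set $S$, some smooth projective variety carries one that is $S$--integral but is
not $S'$--integral for any proper subset $S'\subset S$ \cite{BL}. In our notation the
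requirement is $\Sigma(\V)=S$.

On a curve, the basic example of a variation of Hodge structure comes from uniformization.
A cocompact Fuchsian group with integer traces is arithmetic \cite{Ta2}, so only finitely many
curves of a given genus are uniformized by such groups \cite{Bo}. On the other hand, Takeuchi
proved that the subgroups of $\SL_2(\Q)$ are dense in Teichm\"uller space \cite{Ta1}, and
Audibert and Zshornack extended this to Hitchin components \cite{AZ}. In these density
theorems the primes in the denominators are not prescribed.

In this article we show that inverting any one prime already gives density. For every
nonempty $S$ and every $g\geq 2$, the Fuchsian groups whose traces generate $\Z[1/N]$ are
dense in the Teichm\"uller space of genus $g$ (see Theorem \ref{thm1}). The curves that we
obtain carry rational variations of rank four with $\Sigma(\V)=S$. For infinitely many $g$,
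and for all $g\geq 2$ if $S$ contains $2$ or $3$, the groups can be taken inside
$\SL_2(\Z[1/N])$. The rank is then two, which is the least possible (see Theorem
\ref{thm2}).

Pullbacks and exterior tensor products turn examples on curves into examples in higher
dimensions. In the first case the period map has rank one, and in the second the adjoint
monodromy group is a product. We construct examples of every dimension that have neither
defect (see Theorem \ref{thm3}).

Our approach to density uses Fenchel--Nielsen twists by units. Bending by units has been used
to produce integral representations \cite{LT}, and twists have been used to prove other
density theorems \cite{AZ,CD}. The additional observation here is that a twist by a unit of
very large $p$--adic size can have almost any real length. Such a twist gives non-integral
traces to the curves that cross the twisting curve, and this supplies those curves with
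enough units for the process to continue. The examples in higher dimensions come from the
cohomology of unitary rank one local systems on punctured elliptic curves. The period maps
of such families go back to Deligne and Mostow in genus zero \cite{DM} and to Veech in general
\cite{Ve}; see also \cite{GP}.

\section{Fuchsian groups and variations of Hodge structure}

Throughout, $S$ is a nonempty finite set of primes, $N$ is their product, and
\[
R\,:=\,\Z[1/N]\,.
\]
The $p$--adic valuation is denoted by $v_p$. Let $\pi_g$ be the fundamental group of a closed
oriented surface of genus $g\geq 2$, and let $\mathcal T_g$ be its Teichm\"uller space. A
homomorphism $\rho:\pi_g\longrightarrow\SL_2(\R)$ is called \emph{Fuchsian} if it lifts the
holonomy of a point of $\mathcal T_g$. Every such holonomy admits a lift. The ring generated by
the traces of $\rho$ is called its \emph{trace ring}; it does not depend on the lift. Simple
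closed curves on a closed surface are always assumed to be essential.

\subsection{Orders and uniformization}

By an \emph{order} we mean an $R$--subalgebra $\OO\subset M_2(\R)$ having an $R$--basis which is
also a real basis of $M_2(\R)$. Then $\mathcal B:=\Q\OO$ is a quaternion algebra over $\Q$, and
the trace and determinant of every element of $\OO$ lie in $R$. Write
$\OO^1:=\OO\cap\SL_2(\R)$.

\begin{lemma}\label{lem1}
Let $\rho:\pi_g\longrightarrow\OO^1$ be Fuchsian with trace ring $R$, and let
$X:=\HH/\rho(\pi_g)$. Then $X$ carries a polarized rational variation of Hodge structure $\V$
of weight one and rank four, with immersive period map, such that $\Sigma(\V)=S$. If
$\OO=M_2(R)$, there is also one of rank two.
\end{lemma}

\begin{proof}
The upper half plane $\HH$ is the period domain of polarized Hodge structures of weight one on
$\R^2$. So the local system $\R^2$ defined by $\rho$ underlies a polarized real variation
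whose period map is the identity of $\HH$. If $\OO=M_2(R)$, take $\V=\Q^2$.

In general, let $\V$ be defined by left multiplication on $\mathcal B$. Then
$\V\otimes\R=\R^2\oplus\R^2$ is a polarizable real variation. The invariant alternating forms
on it are the tensor products of the determinant with the symmetric forms on the multiplicity
space. They form a vector space defined over $\Q$, in which the polarizations are a nonempty
open subset. Hence there is a rational polarization.

The monodromy preserves $R^2$ or $\OO$, so $\Sigma(\V)\subset S$. For every $p\in S$, some
trace of $\rho$ has negative $p$--adic valuation. The corresponding element has an eigenvalue
which is not integral at $p$, and therefore $p\in\Sigma(\V)$.
\end{proof}

\subsection{Twisting by units}

Let $\rho:\pi_g\longrightarrow\OO^1$ be Fuchsian, and let $c$ be a simple closed curve, which
we also regard as an element of $\pi_g$. Put
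\[
t\,:=\,\tr\rho(c)\,,\qquad K_c\,:=\,\Q[\rho(c)]\,\cong\,\Q[x]/(x^2-(t^2-4))\,.
\]
We call $c$ \emph{admissible} for $\rho$ if
\begin{enumerate}
\item $t^2-4$ is a square in $\Q_p$ for every $p\in S$, and
\item either $K_c$ is a field or $|S|\geq 2$.
\end{enumerate}
These conditions depend only on the algebra $K_c$.

If $S=\{p\}$, set $\mathcal D:=\{\pm(p^j+p^{-j})\mid j\in\Z\}$; otherwise set
$\mathcal D:=\emptyset$. In both cases $\mathcal D$ is a closed discrete subset of $\R$. We
call $c$ \emph{large} for $\rho$ if $t\notin\mathcal D$ and $v_p(t)<0$ for every $p\in S$.

\begin{lemma}\label{lem2}
A large curve is admissible. If $\rho$ has a large curve, then its trace ring is $R$.
\end{lemma}

\begin{proof}
If $v_p(t)<0$, then $1-4/t^2$ is congruent to $1$ modulo $4p^2$, so it is a square in $\Q_p$.
Suppose that $S=\{p\}$ and $K_c$ is not a field. Then the eigenvalues of $\rho(c)$ are
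rational, mutually inverse, and integral over $R$. So they are units of $R$, and
$t\in\mathcal D$. This proves the first statement. The second holds because a subring of $\Q$
containing an element of negative $p$--adic valuation contains $1/p$.
\end{proof}

Let $k\subset\R$ be the field generated by the eigenvalues of $\rho(c)$, and let
$e_+,e_-\in k\mathcal B$ be the projections to its eigenlines. For $\lambda>0$ put
\[
z_\lambda\,:=\,\lambda e_++\lambda^{-1}e_-\,.
\]
The curve $c$ expresses $\pi_g$ as an amalgam or as an HNN extension. Define $\rho_\lambda$
by conjugating one factor by $z_\lambda$ in the first case, and by multiplying the image of
the stable letter by $z_\lambda$ in the second. This is the Fenchel--Nielsen twist of $\rho$
along $c$ of length $\pm2\log\lambda$; in particular it is Fuchsian. If $z_\lambda\in\OO$, then
$\rho_\lambda$ takes values in $\OO^1$.

For each $p\in S$, fix an extension of $v_p$ to $k$.

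\begin{lemma}\label{lem3}
Assume that $c$ is admissible. Then for every $M>0$, the set
\[
\{\lambda\in k\ \mid\ \lambda>0,\ z_\lambda\in\OO,\ |v_p(\lambda)|\geq M\text{ for all }p\in S\}
\]
is dense in $\R_{>0}$.
\end{lemma}

\begin{proof}
First assume that $K_c$ is a field. Then $k\cong K_c$ is a real quadratic field in which every
$p\in S$ splits. Let $\mathfrak p$ be the chosen prime over $p$, and let $a$ generate a
positive power of $\prod_{p\in S}\mathfrak p$. Put $\lambda_1:=(a/a')^2$, where $a'$ is the
conjugate of $a$. Let $\lambda_0\neq1$ be a totally positive unit of the ring of integers of
$k$. If $K_c$ is not a field, choose $p\in S$ and put $\lambda_0:=p$, $\lambda_1:=N/p$. Here
$\lambda_1\neq 1$, because $|S|\geq2$.

In both cases $z_{\lambda_0}$ and $z_{\lambda_1}$ are units of the integral closure $R'$ of $R$
in $K_c$. The ring $K_c\cap\OO$ contains $R+fR'$ for some integer $f>0$, and $R'/fR'$ is finite.
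So after replacing $\lambda_0,\lambda_1$ by positive powers, we have $z_\lambda\in\OO$ for all
$\lambda=\lambda_0^i\lambda_1^j$ with $i,j\in\Z$.

The numbers $\lambda_0$ and $\lambda_1$ are multiplicatively independent. Hence every open
interval with compact closure in $\R_{>0}$ contains numbers $\lambda_0^i\lambda_1^j$ with $j$
arbitrarily large, and $|i|$ tends to infinity with $j$. For each $p\in S$, the valuation of
$\lambda_0^i\lambda_1^j$ is a fixed nonzero multiple of $i$ or of $j$. This proves the lemma.
\end{proof}

We say that two simple closed curves \emph{cross} if their geometric intersection number is
positive.

\begin{proposition}\label{prop1}
Let $c$ be admissible for $\rho$, and let $\mathcal C$ be a finite set of simple closed curves.
For a dense set of $\lambda\in\R_{>0}$, the representation $\rho_\lambda$ takes values in
$\OO^1$, and every curve of $\mathcal C$ that crosses $c$ is large for $\rho_\lambda$. The
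traces of the other curves of $\mathcal C$ do not depend on $\lambda$.
\end{proposition}

\begin{proof}
The last statement follows from the definition of $\rho_\lambda$. Let $c'\in\mathcal C$ cross
$c$. The matrix $\rho_\lambda(c')$ is a product of fixed elements of $\mathcal B$ and of copies
of $z_\lambda^{\pm1}$. Therefore
\[
\tr\rho_\lambda(c')\,=\,\sum_{j=r}^{s}a_j\lambda^j\,,\qquad a_j\in k\,,\quad a_ra_s\neq0\,.
\]
The length of $c'$ tends to infinity in both directions of the twist \cite{Ke}, so $r<0<s$.
If $|v_p(\lambda)|$ is large enough, then one of the two extreme terms has negative valuation,
smaller than that of every other term. Hence the trace has negative valuation.

A nonconstant Laurent polynomial takes values in $\mathcal D$ at only finitely many points of
any compact subset of $\R_{>0}$. Remove these points, for all such $c'$, from the set in Lemma
\ref{lem3} with $M$ large. The remaining set is dense and has the required properties.
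\end{proof}

\begin{proposition}\label{prop2}
Suppose that some Fuchsian representation $\rho:\pi_g\longrightarrow\OO^1$ has an admissible
curve. Then the Fuchsian representations into $\OO^1$ with trace ring $R$ give a dense subset
of $\mathcal T_g$.
\end{proposition}

\begin{proof}
The twist vector fields of the simple closed curves span the tangent space of $\mathcal T_g$
at every point \cite{Wo}. So the group generated by their flows has open orbits, and it is
transitive because $\mathcal T_g$ is connected. Given $x\in\mathcal T_g$, choose simple closed
curves $c_1,\dots,c_n$ and real numbers $s_1,\dots,s_n$ such that the successive twists of
length $s_i$ along $c_i$ take $\rho$ to $x$.

Let $c$ be admissible for $\rho$. Choose a simple closed curve $c_0$ crossing all of
$c,c_1,\dots,c_n$; the image of $c$ under a high power of a pseudo-Anosov mapping class will
do. We apply Proposition \ref{prop1} repeatedly, with $\mathcal C=\{c_0,\dots,c_n\}$.

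An arbitrarily short twist along $c$ makes $c_0$ large, and hence admissible by Lemma
\ref{lem2}. An arbitrarily short twist along $c_0$ then makes all the curves of $\mathcal C$
large. Now twist successively along $c_1,\dots,c_n$, by lengths arbitrarily close to
$s_1,\dots,s_n$. At each step the length can be chosen so that the image stays in $\OO^1$ and
all the curves of $\mathcal C$ stay large. By continuity of the twist flows, the final point
is arbitrarily close to $x$. Its trace ring is $R$ by Lemma \ref{lem2}.
\end{proof}

\section{Construction of Fuchsian groups over $\Z[1/N]$}

To apply Proposition \ref{prop2} we need one representation to start from. It will be
obtained by doubling.

\begin{lemma}\label{lem4}
Let $Y$ be a compact connected oriented hyperbolic orbifold with nonempty geodesic boundary.
Assume that the inverse image $H\subset\SL_2(\R)$ of its holonomy group lies in $\OO^1$. Let
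$C_1,\dots,C_r\in H$ represent the boundary components. Suppose that there are a unit $q>0$ of
$R$ and elements $W_i\in\OO$ with
\begin{equation}\label{e1}
W_iC_i\,=\,C_iW_i\,,\qquad\det W_i\,=\,-q\,.
\end{equation}
Then for infinitely many $g$ there is a Fuchsian representation $\pi_g\longrightarrow\OO^1$
having a simple closed curve $c$ with $K_c\cong\Q[C_1]$. If $Y$ is a pair of pants, this holds
for every $g\geq2$.
\end{lemma}

\begin{proof}
A real matrix of negative determinant acts on $\HH$ by the orientation reversing isometry
$z\mapsto(a\bar z+b)/(c\bar z+d)$. By \eqref{e1}, the matrix $W_i$ acts as a reflection or a
glide reflection along the axis of $C_i$. Let $\widetilde Y\subset\HH$ be the universal cover
of $Y$. Then $\widetilde Y$ and $W_i\widetilde Y$ lie on opposite sides of this axis, and $W_i$
induces an isometry of the $i$-th boundary circle of $Y$.

Glue $Y$ to its mirror image by these isometries. The result is a closed oriented hyperbolic
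orbifold $Y'$. Its holonomy group is generated by $H$ and the elements $W_ihW_j^{-1}$ with
$h\in H$. We have
\[
W_j^{-1}\,=\,q^{-1}(W_j-\tr W_j)\,\in\,\OO\,,
\]
so all these elements lie in $\OO^1$.

The orbifold $Y'$ is finitely covered by surfaces of infinitely many genera. If $Y$ is a pair
of pants, then $Y'$ is a surface of genus two, and every genus $g\geq2$ occurs. Since
$-1\in\OO^1$, every lift of the holonomy of such a cover has image in $\OO^1$. Let $c$ be a
component of the inverse image of the first gluing curve. It is simple, and it is represented,
up to sign and conjugation, by a nonzero power of $C_1$. Hence $K_c\cong\Q[C_1]$.
\end{proof}

For $C\in\SL_2(\R)$ we have $\det(C-1)=2-\tr C$. Consequently,
\begin{equation}\label{e2}
\text{if }\ \tr C_i\,=\,2+q\,,\ \text{ then }\ W_i\,:=\,C_i-1\ \text{ satisfies \eqref{e1}.}
\end{equation}

\begin{proposition}\label{prop3}
There is an order $\OO$ such that, for every $g\geq2$, some Fuchsian representation
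$\pi_g\longrightarrow\OO^1$ has an admissible curve.
\end{proposition}

\begin{proof}
Put $q:=N^{-2}$ and $t:=2+q$. There is a hyperbolic pair of pants whose group is generated by
$A,B\in\SL_2(\R)$ with
\[
\tr A\,=\,\tr B\,=\,\tr(-AB)\,=\,t\,.
\]
As $A$ and $B$ have no common eigenvector, the matrices $1,A,B,AB$ form a basis of $M_2(\R)$.
Their $R$--span $\OO$ is an order, in view of the identities
\[
A^2=tA-1\,,\qquad B^2=tB-1\,,\qquad AB+BA=tA+tB-t-t^2\,.
\]
We have $v_p(t)<0$ for all $p\in S$, so $t^2-4$ is a square in each of these $\Q_p$. Also,
$t^2-4=(4N^2+1)/N^4$ is not a square in $\Q$. The proposition now follows from Lemma
\ref{lem4} and \eqref{e2}.
\end{proof}

The quaternion algebra in Proposition \ref{prop3} may be a division algebra. To obtain the
matrix algebra we work inside the modular group. The polygon used below is a special polygon
in the sense of Kulkarni \cite{Ku}. Closed geodesics of the modular orbifold that bound
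immersed surfaces are studied in \cite{CL}.

\begin{proposition}\label{prop4}
For infinitely many $g$, some Fuchsian representation $\pi_g\longrightarrow\SL_2(R)$ has an
admissible curve. If $S$ contains $2$ or $3$, this holds for every $g\geq2$.
\end{proposition}

\begin{proof}
Put $q:=N^6$, and write $n:=q+2=3m+e$ with $e\in\{0,1,2\}$. The ideal polygon with vertices
$\infty,0,1,\dots,m$ is a union of $m$ Farey triangles. Choose $e$ of its two sides $(0,1)$ and
$(1,2)$. To each chosen side, attach the triangle that it spans with the centre of the Farey
triangle on its other side. Pair the two new sides by the rotation of order three about this
centre. Fold every remaining side onto itself by the element of order two of $\PSL_2(\Z)$ that
reverses it.

By Poincar\'e's polygon theorem, the resulting polygon is a fundamental domain for the subgroup
$\Delta\subset\PSL_2(\Z)$ generated by these rotations. Its area is $n\pi/3$, so $\Delta$ has
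index $n$. The orbifold $\HH/\Delta$ is a sphere with $m+2$ cone points and a single cusp,
which therefore has width $n$.

Consider the simple loop that surrounds the cusp, the cone point $\sqrt{-1}$, and the vertical
arc between them. It is represented by
\[
\begin{pmatrix}1&n\\0&1\end{pmatrix}\begin{pmatrix}0&-1\\1&0\end{pmatrix},
\]
which has trace $n=2+q$. Its geodesic representative bounds a compact suborbifold $Y$
containing the other $m+1$ cone points. Now
\[
n^2-4\,=\,N^6(N^6+4)\,.
\]
This is not a square in $\Q$. It is a square in $\Q_p$ for $p\in S$, because $1+N^6/4$ is
congruent to $1$ modulo $p^4$. The first statement follows from Lemma \ref{lem4} and
\eqref{e2}, with $\OO=M_2(R)$.

Next assume that $S$ contains $p\in\{2,3\}$. Put $A:=\mathrm{diag}(p,p^{-1})$, and
\[
B:=\begin{pmatrix}-5/2&1\\-27/2&5\end{pmatrix}\ \text{ if }p=2\,,\qquad
B:=\begin{pmatrix}-5/3&2\\-14/3&5\end{pmatrix}\ \text{ if }p=3\,.
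\]
The matrices $A$, $B$ and $-AB$ have determinant $1$ and trace $p+p^{-1}$. Hence they represent
the boundary components of a hyperbolic pair of pants. If $C$ is any one of them, then
$(C-1)/(p-1)$ lies in $M_2(R)$ and has determinant $-1/p$. So the proof of Lemma \ref{lem4}
gives a Fuchsian representation $\rho:\pi_2\longrightarrow\SL_2(R)$ and a nonseparating simple
closed curve $a$ with $\rho(a)=A$. If $|S|\geq2$, then $a$ is admissible.

Suppose that $S=\{p\}$. Choose a simple closed curve $b$ meeting $a$ once, and let
$\alpha,\beta$ be the diagonal entries of $\rho(b)$. We have $\alpha\beta\neq1$, since
$\rho(a)$ and $\rho(b)$ have no common eigenvector. The curves $a^jb$ are simple, and their
traces are $\alpha p^j+\beta p^{-j}$. Their lengths tend to infinity with $j$, so
$\alpha\neq0$, and the traces have negative valuation for large $j$.

If infinitely many of these traces, with $j>0$, had the form $\pm(p^i+p^{-i})$ with $i\geq0$,
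then $\pm p^{i-j}$ would tend to $\alpha$. It would thus eventually equal $\alpha$, and this
forces $\alpha\beta=1$. Therefore $a^jb$ is large for some $j$.

In both cases, passing to finite covers gives every genus $g\geq 2$.
\end{proof}

\section{Variations on families of punctured elliptic curves}

Fix an integer $d\geq1$, a prime $m\geq d+2$, and a primitive $m$-th root of unity $\zeta$.
Choose an imaginary quadratic field $E_0$ in which every $p\in S$ splits, and a prime
$\mathfrak p$ of $E_0$ over each $p\in S$. Let $w$ generate a positive power of
$\prod\mathfrak p$, and put
\[
u\,:=\,w/\overline w\,,\qquad E\,:=\,E_0(\zeta)\,.
\]
The field $E$ is a CM field, and $|u|=1$ in every complex embedding. The element $u$ is a unit
away from $S$, and it is not a unit at any of the primes $\mathfrak p$.

Let $C$ be a complex elliptic curve, and fix distinct points $x_{d+1},\dots,x_m\in C$. Let
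$U_0\subset C^d$ be the set of all $(x_1,\dots,x_d)$ such that $x_1,\dots,x_m$ are distinct.
Over $U_0$ we have the family of punctured curves
\[
C^0\,=\,C\setminus\{x_1,\dots,x_m\}\,.
\]
It has a continuous section, running close to $x_m$. Hence the fundamental group of its total
space is $\pi_1(C^0)\rtimes\pi_1(U_0)$.

Choose a character $\chi_1:\pi_1(C)\longrightarrow u^\Z$ which takes the value $u$ on a simple
closed curve $a$. Choose also a character $\chi_2:\pi_1(C^0)\longrightarrow\zeta^\Z$ which takes
the value $\zeta$ on a small positive loop around each $x_i$; this is possible because
$\zeta^m=1$. Let $U\longrightarrow U_0$ be the finite \'etale covering given by the stabilizer
of $\chi_2$. Over $U$, the character $\chi_2$ extends to the total space, trivially on the
section. So does $\chi:=\chi_1\chi_2$, where $\chi_1$ is pulled back from $C$.

Let $\V$ be the local system on $U$ with fibre
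\[
V\,:=\,H^1(C^0,\chi)\,.
\]
It has rank $m$ over $E$, and it is $S$--integral as a rational local system. For every
embedding $\iota:E\longrightarrow\C$, the character $\iota\circ\chi$ is unitary, and it is
nontrivial around each puncture. Therefore $V_\iota:=V\otimes_{E,\iota}\C$ coincides with the
compactly supported cohomology, and it underlies a variation of Hodge structure of weight one
polarized by the cup product \cite{Zu}, \cite[\S 2]{DM}. Conjugate embeddings give conjugate
variations. Thus $\V$ is a rational variation of Hodge structure, polarized by the trace from
$E$ to $\Q$ of the cup product.

\begin{remark}\label{rem1}
Let $c_1,\dots,c_r$ be disjoint embedded circles in $C^0$ with $\chi(c_i)\neq1$. The cohomology
of each $c_i$ with coefficients in $\chi$ vanishes. By the Mayer--Vietoris sequence, $V$ is the
direct sum of the first cohomology groups of the complementary pieces. Suppose that an element
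of $\pi_1(U)$ acts on $C^0$ as the product of the $n_i$-th powers of the Dehn twists about the
$c_i$. It is then the identity on each piece, so it acts on each summand by a scalar. The
scalars on the two sides of $c_i$ differ by the factor $\chi(c_i)^{\pm n_i}$.
\end{remark}

\begin{proposition}\label{prop5}
For every $\iota$, the Zariski closure of the monodromy group on $V_\iota$ contains
$\SL(V_\iota)$. Moreover, $\Sigma(\V)=S$.
\end{proposition}

\begin{proof}
Let $G\subset\mathrm{GL}(V_\iota)$ be the Zariski closure of the group generated by the
monodromy and the scalars. For the first statement it suffices to show that
$G\supset\SL(V_\iota)$.

Let $\delta$ be an embedded arc from $x_1$ to another puncture. Moving $x_1$ around this
puncture along $\delta$ gives the Dehn twist about the boundary of a neighbourhood of $\delta$.
This twist acts trivially on $H_1(C^0,\Z)$, so it comes from $\pi_1(U)$. By Remark \ref{rem1},
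it acts, up to a scalar, as a complex reflection with eigenvalue $\zeta^{\pm2}$. The root of
this reflection is the Poincar\'e dual of $\delta$, regarded as a locally finite twisted cycle.

Choose $m+1$ such arcs, with disjoint interiors, which cut $C$ into a disc: three ending at
$x_2$, and one ending at each of $x_3,\dots,x_m$. Their classes span $V_\iota$, because an open
disc has no locally finite homology in degree one. Two of the arcs with different endpoints
meet only at $x_1$. Their intersection number is then $\pm(1-\zeta)^{-1}$ times a value of
$\chi$ \cite{KY}, so it is nonzero.The roots therefore span $V_\iota$, and the graph recording their nonzero intersections is
connected. An invariant subspace either contains a given root or is orthogonal to it. Hence it
contains all the roots or is orthogonal to all of them. As the cup product is nondegenerate,
these reflections act irreducibly.

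Now move $x_1$ around $a$, and do this $m$ times. The resulting mapping class is
$T_{a'}^{m}T_{a''}^{-m}$, where $T$ denotes a Dehn twist, and $a',a''$ bound an annulus
containing only the puncture $x_1$. It acts trivially on $H_1(C^0,\Z/m)$, so it comes from
$\pi_1(U)$. The first cohomology of the punctured annulus has dimension one. By Remark
\ref{rem1}, this element acts, up to a scalar, as
\begin{equation}\label{e3}
\mathrm{diag}(u^{\pm m},1,\dots,1)\,.
\end{equation}
For $p\in S$, its eigenvalues cannot all be units at the primes over $p$. Hence
$\Sigma(\V)=S$.

Since $u$ has infinite order, \eqref{e3} also shows that the Lie algebra $\mathfrak g$ of $G$
contains a projection $P$ of rank one. By Clifford's theorem, $V_\iota$ is a semisimple
$\mathfrak g$--module whose isotypic components are permuted by the above reflections. A
reflection of order $m$ that moved a component would permute $m$ components cyclically. It
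would then have $m\geq3$ distinct eigenvalues, which is impossible. So there is only one
isotypic component, and it is irreducible because $P$ has rank one.

Write $V_\iota=V'\oplus V''$, with $V'=\mathrm{im}\,P$ and $V''=\ker P$. The eigenspaces of
$\mathrm{ad}\,P$ give a decomposition
\[
\mathfrak g=\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1\,,\qquad
\mathfrak g_{-1}\subset\mathrm{Hom}(V',V'')\,,\quad
\mathfrak g_1\subset\mathrm{Hom}(V'',V')\,.
\]
The subspace $V'\oplus\mathfrak g_{-1}V'$ is a submodule, so
$\mathfrak g_{-1}=\mathrm{Hom}(V',V'')$. The same argument for the dual module gives
$\mathfrak g_1=\mathrm{Hom}(V'',V')$. These two spaces generate $\mathfrak{sl}(V_\iota)$.
\end{proof}

\begin{proposition}\label{prop6}
The period map of $\V$ is generically immersive.
\end{proposition}

\begin{proof}
Put $D:=x_1+\dots+x_m$ and $D':=x_1+\dots+x_d$. Let $L$ be the logarithmic extension to $C$ of
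the flat line bundle $\iota\circ\chi$, with residues in $(0,1)$. Choose $\iota$ so that all the
residues equal $(m-1)/m$. Then $\deg L=1-m$, and the Hodge components of $V_\iota$ are
\[
H^{1,0}\,=\,H^0(C,L\otimes\Omega^1_C(D))\,,\qquad H^{0,1}\,=\,H^1(C,L)\,.
\]
The line bundle $L\otimes\Omega^1_C(D)$ has degree one. So $H^{1,0}$ is spanned by a section
$\omega$ with a single zero $y$.

The bundle $L^{\otimes m}((m-1)D)$ is the flat bundle defined by $\chi_1^m$, which does not
depend on the point of $U$. Consequently, $my-\sum_jx_j$ is constant in the group $C$. At a
general point of $U$ we therefore have $y\notin D'$.

The differential of the period map is the cup product with the Kodaira--Spencer class in
$H^1(C,T_C(-D))$. The Kodaira--Spencer map is the connecting homomorphism of
\[
0\longrightarrow T_C(-D)\longrightarrow T_C(D'-D)\longrightarrow
\bigoplus_{i=1}^dT_{x_i}C\longrightarrow0\,.
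\]
Multiplication by $\omega$ maps this sequence to
\[
0\longrightarrow L\longrightarrow L(D')\longrightarrow L(D')|_{D'}\longrightarrow0\,,
\]
and it is an isomorphism on the last terms when $y\notin D'$. The connecting homomorphism of the
second sequence is injective, because $\deg L(D')=1-m+d<0$. This proves the proposition.
\end{proof}

\begin{proposition}\label{prop7}
Let $\overline U$ be a smooth projective compactification of $U$ whose boundary is a simple
normal crossing divisor. Then the monodromy of $\V$ around each boundary component has finite
order.
\end{proposition}

\begin{proof}
Take a small disc transverse to the component. The functions $x_i$ extend holomorphically over
it, so the points collide in nested clusters, according to their orders of contact. The
monodromy on $C^0$ is a product of powers of the Dehn twists about disjoint circles surrounding
these clusters.

A cluster contains at most one of the fixed points. Hence it consists of $j\leq d+1<m$ points,
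and $\chi$ takes the value $\zeta^j\neq1$ on its circle. By Remark \ref{rem1}, the monodromy on
$V$ is diagonalizable, and the ratios of its eigenvalues are roots of unity.

The scalar on the piece outside the clusters is, up to inversion, the value of $\chi$ on a loop
in the total space whose projection to $C$ is constant. The character $\chi_1$ is trivial on
this loop, so this scalar is a root of unity as well.
\end{proof}

\section{Variations with prescribed denominators}

\begin{theorem}\label{thm1}
Let $S$ be a nonempty finite set of primes with product $N$, and let $g\geq2$. There is a dense
subset of $\mathcal T_g$ consisting of curves $X$ with the following two properties:
\begin{enumerate}
\item the Fuchsian group of $X$ has trace ring $\Z[1/N]$, and
\item $X$ carries a polarized rational variation of Hodge structure $\V$ of weight one and rank
four, with immersive period map, such that $\Sigma(\V)=S$.
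\end{enumerate}
\end{theorem}

\begin{proof}
Take the order $\OO$ of Proposition \ref{prop3}. By Proposition \ref{prop2}, the Fuchsian
representations into $\OO^1$ with trace ring $R$ are dense in $\mathcal T_g$. Each of them
yields the required variation by Lemma \ref{lem1}.
\end{proof}

\begin{theorem}\label{thm2}
Let $S$ be a nonempty finite set of primes with product $N$. For infinitely many $g$, the
Fuchsian subgroups of $\SL_2(\Z[1/N])$ with trace ring $\Z[1/N]$ are dense in $\mathcal T_g$. If
$S$ contains $2$ or $3$, this holds for every $g\geq2$. Each of the corresponding curves carries
a polarized rational variation of Hodge structure $\V$ of weight one and rank two with
$\Sigma(\V)=S$.
\end{theorem}

\begin{proof}
Repeat the proof of Theorem \ref{thm1} with $\OO=M_2(R)$, using Proposition \ref{prop4} in place
of Proposition \ref{prop3}.
\end{proof}

\begin{theorem}\label{thm3}
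Let $S$ be a nonempty finite set of primes, and let $d\geq1$. There are a connected smooth
complex projective variety $X$ of dimension $d$ and a polarized rational variation of Hodge
structure $\V_X$ of weight one on $X$ such that
\begin{enumerate}
\item $\Sigma(\V_X)=S$,
\item the period map of $\V_X$ is generically immersive, and
\item the adjoint group of the connected algebraic monodromy group of $\V_X$ is simple over
$\Q$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\V$ and $\overline U$ as in Proposition \ref{prop7}. Let $n$ be a common multiple of the
orders of the local monodromies. By Kawamata's covering lemma \cite[Theorem 17]{Ka}, there is a
finite surjective morphism $X\longrightarrow\overline U$, with $X$ connected, smooth and
projective, such that the pullback of the boundary has normal crossing support and
multiplicities divisible by $n$.

Let $X^0\subset X$ be the inverse image of $U$. The pullback of $\V$ to $X^0$ has trivial
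monodromy around the boundary. Hence it extends to a polarized variation $\V_X$ on $X$, by the
removable singularity theorem for period maps \cite[\S 9]{Gr}. Statement (2) follows from
Proposition \ref{prop6}.

The image of $\pi_1(X^0)$ has finite index in $\pi_1(U)$. So the monodromy group of $\V_X$
contains a power of the element considered in \eqref{e3}, and its Zariski closure has the same
identity component as that for $\V$. This gives (1).

Let $\mathfrak h$ be the Lie algebra over $\Q$ of this Zariski closure. By Proposition
\ref{prop5}, it acts irreducibly on each $V_\iota$, and so it is reductive. A simple ideal of
$[\mathfrak h,\mathfrak h]$ acts on $V$ faithfully and $E$--linearly, and hence acts nontrivially
on $V_\iota$. Its complex span is then a nonzero ideal of $\mathfrak{sl}(V_\iota)$, so it is all
of $\mathfrak{sl}(V_\iota)$. Distinct simple ideals commute, and therefore there is only one.
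This proves (3).
\end{proof}

\begin{remark}
We have not proved Theorem \ref{thm2} in every genus when $S$ contains neither $2$ nor $3$. The
area of the orbifold $Y$ in the first part of Proposition \ref{prop4} grows with $N$, and so
does the smallest genus that the construction provides. By Proposition \ref{prop2}, one
example of genus two with an admissible curve would settle all genera at once. This leaves
the question whether $\SL_2(\Z[1/p])$ contains a Fuchsian group of genus two for every prime
$p$.
\end{remark}

\end{document}
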